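# Positivity of β-sums and the limit theory between classical and free independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum of two randomly rotated $N\times N$ Hermitian matrices has a formal analogue for every Dyson index $\beta>0$, and it is an open conjecture that this analogue is a probability law. We prove that its mean spectral distribution is a probability measure for all $N$, all $\beta$ and all spectra. We also prove the full conjecture on an open cone of spectra, for all $N$ and $\beta$. We then extend the high-temperature convolution, which interpolates between classical and free convolution, to all probability measures and solve its central limit problem.

## 1. Introduction

Franz and Lenczewski [FL] proved central and Poisson limit theorems for a hierarchy of products joining Boolean to free independence. Their work belongs to a programme of unifying the Boolean, tensor (classical) and free theories. This paper treats the gap between the classical and free theories. No associative universal product lies between them [Sp], but matrix addition suggests an interpolation of their convolutions. Its basic difficulty is positivity.

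### 1.1 The operations

Fix $\theta=\beta/2>0$. Let
$$D_i=\partial_i+\theta\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}$$
be the Dunkl operators on $\mathbb C^N$, where $s_{ij}$ exchanges two coordinates. The Dunkl kernel $\mathcal E(a,x)$ is the entire function with $D_i^x\mathcal E=a_i\mathcal E$ and $\mathcal E(a,0)=1$. It satisfies $\mathcal E(a,x)=\mathcal E(x,a)=\mathcal E(\sigma a,\sigma x)$ for permutations $\sigma$ [R1]. The multivariate Bessel function is $B_a(x)=\frac1{N!}\sum_\sigma\mathcal E(\sigma a,x)$.

The **$\beta$-sum** of $a$ and $b$ is the linear functional on symmetric polynomials $f(c_1,\dots,c_N)$ given by
$$S_{a,b}[f]=f(D)(B_aB_b)(0).$$
For $\beta=1,2,4$ it is the expectation of $f$ at the eigenvalues of $A+UBU^*$, where $A,B$ have spectra $a,b$ and $U$ is Haar distributed.

**Positivity conjecture** ([R2], [GM], [BCG, Conjecture 1.3]). For real $a,b$ there is a random vector $c\in\mathbb R^N$ with $\mathbb E B_c=B_aB_b$.

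When $N\to\infty$ and $N\theta\to\gamma\in(0,\infty)$, the $\beta$-sum becomes the **$\gamma$-convolution** $\boxplus_\gamma$ of [BCG, MP]. For each compactly supported probability measure $\mu$ there is a bounded real random variable $X_\mu$, its Dirichlet mean, such that [CR]
$$\mathbb E(z-X_\mu)^{-\gamma}=\exp\Big(-\gamma\int\log(z-x)\,\mu(dx)\Big),\qquad \operatorname{Im}z>0. \tag{1}$$
The defining property of $\mu\boxplus_\gamma\nu$ is that its Dirichlet mean has the law of the independent sum $X_\mu+X_\nu$.

### 1.2 Previous results

The conjecture is a continuous form of Stanley's positivity conjecture for Jack polynomials [St]. It is known when there is a matrix model, for $N=2$, for rank-one perturbations, and in the limits $\beta=0,\infty$ (see [GM, BCG]). For arbitrary $N,\beta,a,b$, Rösler [R2] proved positivity on functions of $\sum c_i^2$.

In the limit $N\to\infty$, Mergny [Me] recently proved that $\mu\boxplus_\gamma\nu$ is a probability measure when $\mu$ and $\nu$ have finite logarithmic moments. His proof uses a convolution theorem for universally prestarlike functions. Central and Poisson limit theorems for $\boxplus_\gamma$ appear in [MP], and examples of infinitely divisible laws in [BCG].

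### 1.3 New results

Write $\bar\mu(x)=\mu((x,\infty))$, and let $\mathcal P$ be the set of all probability measures on $\mathbb R$.

**Theorem A.** *Let $N\ge1$, $\theta>0$ and $a,b\in\mathbb R^N$.*

1. *There is a probability measure $\rho_{a,b}$ on $[\min a+\min b,\ \max a+\max b]$ such that, for every polynomial $f$,*
$$S_{a,b}\Big[\frac1N\sum_if(c_i)\Big]=\int f\,d\rho_{a,b}.$$
2. *If $b'$ arises from $b$ by increasing one coordinate, then $0\le\bar\rho_{a,b'}-\bar\rho_{a,b}\le1/N$.*
3. *If $\zeta\in\mathbb R$ and $f$ is a polynomial that is nonnegative on $\mathbb R$, then $S_{a,b}[f(\prod_i(\zeta-c_i))]\ge0$.*

**Theorem B.** *The positivity conjecture holds for all $N$ and $\theta>0$ whenever*
$$\min_{i\ne j}|a_i-a_j|\ge\max b-\min b.$$

Theorem A is a finite-$N$ statement that has the positivity of $\boxplus_\gamma$ as a limiting case. Its second part lets us remove all moment conditions. Dirichlet means need not exist in that generality, so we use the following substitute.

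Let $V$ have density $\gamma v^{\gamma-1}$ on $(0,1)$, and let $\chi_\mu$ be the characteristic function of $\mu$. A **$\gamma$-transform** of $\mu$ is a continuous function $\varphi\not\equiv0$ on $(0,\infty)$ with $|\varphi(t)|\le C(1+t^{-\gamma/2})$ and
$$\varphi(t)=\mathbb E\big[\chi_\mu((1-V)t)\,\varphi(Vt)\big],\qquad t>0. \tag{2}$$

**Theorem C.** *Let $0<\gamma<\infty$.*

1. *The operation $\boxplus_\gamma$ has a unique weakly continuous extension to $\mathcal P\times\mathcal P$. It is commutative, associative and monotone for the stochastic order. In both the Kolmogorov and the Lévy metric,*
$$d(\mu\boxplus_\gamma\nu,\ \mu'\boxplus_\gamma\nu')\le d(\mu,\mu')+d(\nu,\nu').$$
*For all $\mu,\nu\in\mathcal P$, the law $\mu\boxplus_\gamma\nu$ tends weakly to $\mu*\nu$ as $\gamma\to0$, and to $\mu\boxplus\nu$ as $\gamma\to\infty$.*
2. *Every $\mu\in\mathcal P$ has a $\gamma$-transform $\varphi_\mu$. It is unique up to a constant factor, it determines $\mu$, and $\varphi_{\mu\boxplus_\gamma\nu}\propto\varphi_\mu\varphi_\nu$.*

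On an interval $(0,T]$ where $\varphi_\mu$ has no zeros, take a continuous logarithm and put
$$R_\mu(t)=\mathbb E\big[\log\varphi_\mu(t)-\log\varphi_\mu(Vt)\big].$$
An array $(\mu_{nk})_{k\le k_n}$ in $\mathcal P$ is *infinitesimal* if $\max_k\mu_{nk}(|x|>\varepsilon)\to0$ for every $\varepsilon>0$.

**Theorem D.** *Let $0<\gamma<\infty$.*

1. *(Lévy–Khintchine formula.) For each classically infinitely divisible law $\omega$, with $\chi_\omega=e^{\psi}$, there is a unique $\Lambda_\gamma\omega\in\mathcal P$ whose $\gamma$-transform has no zeros and satisfies*
$$R_{\Lambda_\gamma\omega}(t)=\gamma\int_0^1\psi(ut)(1-u)^{\gamma-1}du.$$
*The map $\Lambda_\gamma$ is a semigroup isomorphism onto the $\boxplus_\gamma$-infinitely divisible laws.*
2. *(Bercovici–Pata correspondence.) Let $(\mu_{nk})$ be infinitesimal and let $c_n\in\mathbb R$. Then*
$$\omega_n=\delta_{c_n}*\mu_{n1}*\dots*\mu_{nk_n}$$
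*converges weakly if and only if*
$$\nu_n=\delta_{c_n}\boxplus_\gamma\mu_{n1}\boxplus_\gamma\dots\boxplus_\gamma\mu_{nk_n}$$
*does. In that case $\lim\nu_n=\Lambda_\gamma(\lim\omega_n)$.*

The free case $\gamma=\infty$ of the correspondence is due to Bercovici–Pata [BP] and Chistyakov–Götze [CG]. Thus an infinitesimal array converges for one $\gamma\in[0,\infty]$ exactly when it converges for all of them.

I do not prove the positivity conjecture in full. Outside the cone of Theorem B, the joint law of all $N$ eigenvalues remains open in general.

**Sources of ideas.** Section 2 randomizes the classical proof of Grace's theorem by Laguerre's polar derivatives. Ordinary derivatives with Dirichlet weights go back to Dixon and Anderson [An]. Recursions resembling (7) occur for Rains's interpolation kernel [Ra]. Equation (2) is the Fourier form of Sethuraman's fixed-point identity [Se]. The metric inequalities in Theorem C are modelled on those for free convolution in [BV].

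## 2. Random polar derivatives

### 2.1 Facts about Jack polynomials

Let $P_\lambda$ be the monic Jack polynomials with parameter $\theta$ (Macdonald's $\alpha=1/\theta$). We use three standard facts.

**(J1)** [Ma, VI.10] The $P_\lambda$ are stable under setting a variable to zero, and vanish if $\lambda$ has more parts than there are variables. In $N$ variables, the rule $P_{\lambda+(1^N)}=x_1\cdots x_NP_\lambda$ extends them to all weakly decreasing integer vectors. They are orthogonal on the torus for the weight $\prod_{i<j}|x_i-x_j|^{2\theta}$, and $P_\lambda(1/x)=P_{(-\lambda_N,\dots,-\lambda_1)}(x)$.

**(J2)** [BF, OO] We have $B_a(x)=\sum_\lambda\kappa_\lambda P_\lambda(a)P_\lambda(x)$, with constants $\kappa_\lambda>0$.

**(J3)** [OO, §6], [An] Let $W\sim\mathrm{Dirichlet}(\theta,\dots,\theta)$, and let $\alpha\in\mathbb C^{N-1}$ list the zeros of $\sum_iW_i\prod_{j\ne i}(y-a_j)$. If $\lambda$ has at most $N-1$ parts, then
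$$\mathbb E\,\frac{P_\lambda(\alpha)}{P_\lambda(1^{N-1})}=\frac{P_\lambda(a)}{P_\lambda(1^N)}.$$
This is usually stated for real $a$. Both sides are polynomials in $a$, so it holds for complex $a$.

### 2.2 The process

Let $\Omega$ be an open disc or open half-plane, let $a\in\Omega^n$, and let $z\notin\overline\Omega$. For a probability vector $W$, put
$$q(y)=\sum_{i=1}^nW_i(z-a_i)\prod_{j\ne i}(y-a_j),\qquad \xi=\sum_iW_ia_i,\qquad d=z-\xi.$$
Since $\xi\in\Omega$, the leading coefficient $d$ of $q$ is nonzero. Write $q(y)=d\prod_{j=1}^{n-1}(y-a'_j)$.

**Lemma 1.** *Let $h(x)=1/(z-x)$. Then $a'\in\Omega^{n-1}$, the points $h(a'_j)$ are the zeros of $\sum_iW_i\prod_{j\neq i}(v-h(a_j))$, and*
$$d=\frac{\prod_i(z-a_i)}{\prod_j(z-a'_j)}.$$

*Proof.* Call those zeros $\alpha_j$. By the Gauss–Lucas argument they lie in the convex hull of the $h(a_i)$, hence in the disc $h(\Omega)$. Substituting $v=h(y)$ gives
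$$q(y)=\prod_i(z-a_i)\prod_j\big(1-\alpha_j(z-y)\big). \tag{3}$$
All three assertions follow. ∎

Now start from $a\in\Omega^N$ and apply this step successively with $z_1,\dots,z_N\notin\overline\Omega$. At each step use fresh, independent $\mathrm{Dirichlet}(\theta,\dots,\theta)$ weights. This produces random points $\xi_j\in\Omega$ and **pivots** $d_j=z_j-\xi_j$. Note that $\xi_N$ does not depend on $z_N$.

For $\beta=1,2$, these are distributed as the pivots of Gaussian elimination on $\operatorname{diag}(z)-UAU^*$. The next proposition shows that their product has the moments of a determinant for every $\beta$.

**Proposition 2.** *For every integer $k\ge0$,*
$$\mathbb E(d_1\cdots d_N)^k=K_N(a;z):=S_{a,-z}\Big[\prod_i(-c_i)^k\Big].$$

*Proof.* We have $S_{a,b}=S_{b,a}$ and $S_{a,0}[f]=f(a)$. For a scalar $t$ we have $B_{b+t}(x)=e^{t\sum x_i}B_b(x)$, and hence
$$S_{a,b+t}[f]=S_{a,b}[f(\cdot+t)].$$
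So $K_N$ is invariant under a common translation of $a$ and $z$. It is homogeneous of degree $Nk$, and $K_N(z;a)=(-1)^{Nk}K_N(a;z)$.

*Step 1: an expansion.* Define $A_\lambda(s)$ by the formal identity
$$\prod_i(1-x_i)^s=\sum_\lambda A_\lambda(s)P_\lambda(x).$$
Each $A_\lambda$ is a polynomial in $s$. By stability it does not depend on $N$.

By (J2) and the identity $f(D)B_a(0)=f(a)$,
$$S_{a,b}[P_\nu]=\sum_{\lambda,\mu}\frac{\kappa_\lambda\kappa_\mu}{\kappa_\nu}f^\nu_{\lambda\mu}P_\lambda(a)P_\mu(b),\qquad\text{where } P_\lambda P_\mu=\sum_\nu f^\nu_{\lambda\mu}P_\nu. \tag{4}$$
Take $\nu=(k^N)$, so that $P_\nu=(x_1\cdots x_N)^k$. By (J1), $f^\nu_{\lambda\mu}$ vanishes unless $\mu=(k-\lambda_N,\dots,k-\lambda_1)$. Therefore $K_N$ is a linear combination of the functions $\prod_jz_j^k\,P_\lambda(a)P_\lambda(1/z)$ with $\lambda_1\le k$. The value $K_N(a;1^N)=\prod_i(1-a_i)^k$ determines the coefficients:
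$$K_N(a;z)=\prod_jz_j^k\sum_\lambda A_\lambda(k)\frac{P_\lambda(a)P_\lambda(1/z)}{P_\lambda(1^N)}. \tag{5}$$

*Step 2: Möbius covariance.* Formula (5) gives
$$K_N(1/a;1/z)=\prod_i(a_iz_i)^{-k}K_N(z;a).$$
Combine this with the symmetries noted at the start. For $h_w(x)=1/(w-x)$ we obtain
$$K_N(a;z)=\prod_i\big((w-a_i)(w-z_i)\big)^k\,K_N(h_wa;h_wz). \tag{6}$$

*Step 3: a recursion.* Put $z'=(z_2,\dots,z_N)$. By (5), stability and (J3),
$$\lim_{z_1\to\infty}z_1^{-k}K_N(a;z)=\mathbb E\,K_{N-1}(\alpha;z'),$$
with $\alpha$ as in (J3), locally uniformly in $(a,z')$.

Assume first that $z_j\ne z_1$ for $j\ge2$. Let $w\to z_1$ in (6), and put $h=h_{z_1}$. By Lemma 1,
$$K_N(a;z)=\prod_i(z_1-a_i)^k\prod_{j\ge2}(z_1-z_j)^k\ \mathbb E\,K_{N-1}(ha';hz').$$
Apply (6) in $N-1$ variables, and use the formula for $d$ in Lemma 1. This gives
$$K_N(a;z)=\mathbb E\big[d_1^k\,K_{N-1}(a';z')\big]. \tag{7}$$
Continuity removes the restriction on $z'$. Since $K_1(a;z)=(z-a)^k$, induction finishes the proof. ∎

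## 3. Proof of Theorem A

### 3.1 A holomorphic potential

On the convex domain $\max_i\operatorname{Im}a_i<\min_j\operatorname{Im}z_j$, all pivots lie in the upper half-plane $\mathbb C^+$. Using principal logarithms, define
$$L(a;z)=\mathbb E\sum_{j=1}^N\log d_j.$$

This function is symmetric in $a$, because the weights are exchangeable. It is holomorphic by induction on $N$, using
$$L(a;z)=\mathbb E[\log d_1+L(a';z')].$$
Indeed, a symmetric holomorphic function of $a'$ is holomorphic in the coefficients of $q/d_1$. Those coefficients are holomorphic in $(a,z_1)$ and jointly continuous in $(a,z_1,W)$, and $W$ ranges over a compact simplex.

Fix real $a$ and any $M>\max|a_i|$. Apply the same induction with $\Omega=\{|x|<M\}$ and $w_j=1/z_j$. It shows that
$$\Phi_s(w)=\mathbb E\exp\Big(s\sum_j\log(1-w_j\xi_j)\Big)$$
is holomorphic for $s\in\mathbb C$ and $|w_j|<1/M$. The singularities at $w_j=0$ are removable by boundedness.

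If $|w_j|\le r\le1/(2M)$ for all $j$, then $|\Phi_s(w)|\le e^{2NMr|s|}$. Take $r=1/(2M(1+|s|))$ in Cauchy's estimates. Each Taylor coefficient of degree $m$ in $w$ is then entire in $s$ and $O((1+|s|)^m)$, so it is a polynomial in $s$. Proposition 2 and (5) identify it at all nonnegative integers. Hence, as Taylor series,
$$\Phi_s(w)=\sum_\lambda A_\lambda(s)\frac{P_\lambda(a)P_\lambda(w)}{P_\lambda(1^N)}\qquad(s\in\mathbb C). \tag{8}$$

When all $\operatorname{Im}z_j>M$, we have
$$L(a;z)=\sum_j\log z_j+\partial_s\Phi_s(1/z)\big|_{s=0}.$$
By (8) and analytic continuation, $L(a;z)$ is symmetric in $z\in(\mathbb C^+)^N$. On the other hand,
$$\frac{\partial L}{\partial z_N}=\mathbb E\frac1{z_N-\xi_N}$$
has negative imaginary part. Symmetry now gives the key inequality
$$\operatorname{Im}\frac{\partial L}{\partial z_j}<0\quad\text{on }(\mathbb C^+)^N,\quad\text{for every }j. \tag{9}$$

### 3.2 Part 1

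For small $\varepsilon$ and integers $s\ge0$, Proposition 2 with $z_j=1/\varepsilon-b_j$ gives
$$\prod_j(1-\varepsilon b_j)^s\ \Phi_s\Big(\frac{\varepsilon}{1-\varepsilon b}\Big)=S_{a,b}\Big[\prod_i(1-\varepsilon c_i)^s\Big].$$
On both sides, each coefficient in $\varepsilon$ is a polynomial in $s$. We may therefore differentiate coefficientwise at $s=0$. For $\operatorname{Im}\zeta$ large this yields
$$\frac1NL(a;\zeta-b)=\log\zeta-\sum_{m\ge1}\frac{1}{m\zeta^m}\,S_{a,b}\Big[\frac1N\sum_ic_i^m\Big]. \tag{10}$$
Since $M>\max|a_i|$ was arbitrary, the series converges for $|\zeta|>\max|a_i|+\max|b_i|$.

Let $G(\zeta)$ be the derivative of the left side of (10). By (9), $G$ maps $\mathbb C^+$ into the lower half-plane. By (10), $iyG(iy)\to1$ as $y\to\infty$. So $G$ is the Cauchy transform of a probability measure $\rho_{a,b}$.

The series in (10) has real coefficients. By Stieltjes inversion, $\rho_{a,b}$ is supported in $|x|\le\max|a_i|+\max|b_i|$, and it has the required moments. Translating $a$ and $b$ so that their ranges are centred at $0$ gives the stated support.

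### 3.3 Part 2

Comparing derivatives and the behaviour at $i\infty$ gives
$$L(a;\zeta-b)=N\int\log(\zeta-x)\,\rho_{a,b}(dx).$$
By symmetry we may assume that the increased coordinate is $b_N$. Then
$$\operatorname{Im}\big[L(a;\zeta-b')-L(a;\zeta-b)\big]=\mathbb E\big[\arg(\zeta-b_N'-\xi_N)-\arg(\zeta-b_N-\xi_N)\big]\in[0,\pi].$$
Put $\zeta=x+iy$ and let $y\downarrow0$. This proves the claim at every $x$ that is not an atom of either measure. Right continuity gives it everywhere.

### 3.4 Part 3

The polynomial $K_{N-1}(a';z')$ is symmetric in $a'$ and has degree at most $k$ in each $a'_j$. So $d_1^kK_{N-1}(a';z')$ is a polynomial in $z'$ and the coefficients of $q$. Thus (7) is a polynomial identity, valid for all $a,z$.

Take $a,z$ real, with $z_1\notin\{a_i\}$. Then $d_1\neq0$ almost surely, and $a'$ is real by (3). By linearity,
$$S_{a,-z}\Big[f\Big(\prod_{i\le N}(-c_i)\Big)\Big]=\mathbb E\,S_{a',-z'}\Big[f\Big(d_1\prod_{i<N}(-c_i)\Big)\Big].$$
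This is nonnegative by induction on $N$, the case $N=1$ being trivial. Continuity removes the restriction on $z_1$. Now take $z=\zeta-b$. ∎

**Remark.** The $\beta$-product of [GM] is the functional $P_\lambda\mapsto P_\lambda(a)P_\lambda(b)/P_\lambda(1^N)$. For real $a$ and positive $b$, its mean spectral distribution is also a probability measure. Indeed, by (8) and (9), its Cauchy transform is $N^{-1}\frac d{d\zeta}L(a;\zeta/b)$.

## 4. Proof of Theorem B

Let $\Delta=\max b-\min b$. The case $\Delta=0$ is a translation, so assume $\Delta>0$.

We define a process $(X(t),Y(t))$ for $0\le t<1$. Let $Y(0)$ be a uniformly random permutation of $b$, and put $X(t)=a+\int_0^tY(s)\,ds$. For $i<j$, the velocities $Y_i$ and $Y_j$ are exchanged at rate
$$r_{ij}=\theta\Big(\frac1{1-t}-\frac{Y_i-Y_j}{X_i-X_j}\Big).$$
Along every possible path, $|Y_i-Y_j|\le\Delta$ and $|X_i-X_j|\ge(1-t)\Delta$. Hence $0\le r_{ij}\le2\theta/(1-t)$, and the process is well defined. We show that
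$$c=a+\int_0^1Y(s)\,ds$$
has the required law.

For a symmetric polynomial $f$, consider the polynomial
$$u(x,y)=f(D^v)\big[\mathcal E(x,v)\mathcal E(y,v)\big]_{v=0}.$$
It satisfies $u(x,0)=f(x)$ and $u(\sigma x,\sigma y)=u(x,y)$. Consequently $\mathbb E\,u(a,Y(0))=S_{a,b}[f]$.

Also $D_i^xu=D_i^yu$, because each operator multiplies the bracket by $v_i$. Multiply this equation by $y_i$, sum over $i$, and use $u(s_{ij}x,y)=u(x,s_{ij}y)$. The result is
$$\sum_iy_i(\partial_{x_i}-\partial_{y_i})u=\theta\sum_{i<j}\Big(1-\frac{y_i-y_j}{x_i-x_j}\Big)\big(u(x,y)-u(x,s_{ij}y)\big).$$

Put $x=X(t)$ and $y=(1-t)Y(t)$, and divide by $1-t$. The left side becomes the derivative of $u(X(t),(1-t)Y(t))$ between jumps. The right side becomes minus the jump part of its generator. So $u(X(t),(1-t)Y(t))$ is a bounded martingale.

Letting $t\to1$ gives $\mathbb Ef(c)=S_{a,b}[f]$. Since $c$ is bounded, (J2) and (4) give $\mathbb EB_c=B_aB_b$. ∎

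## 5. Proof of Theorem C

### 5.1 Extension to all measures

We use the following results of [BCG] (Theorem 1.5 and the properties listed after it). Let $a^{(N)},b^{(N)}$ have uniformly bounded entries and empirical measures tending to $\nu,\mu$ respectively, and let $\theta=\gamma/N$. Then $S_{a^{(N)},b^{(N)}}[N^{-1}\sum_i c_i^m]$ converges to the number $M_m$ determined by
$$\exp\Big(\gamma\sum_{m\ge1}M_mz^m/m\Big)=\mathbb E\big(1-z(X_\mu+X_\nu)\big)^{-\gamma}.$$
As $\gamma\to0$ or $\gamma\to\infty$, the $M_m$ tend to the moments of $\mu*\nu$ or $\mu\boxplus\nu$ respectively.

By Theorem A(1), $\rho_{a^{(N)},b^{(N)}}$ converges weakly to a probability measure with moments $M_m$. By (1), this measure is $\mu\boxplus_\gamma\nu$. Its support is bounded independently of $\gamma$. For compactly supported measures, the defining property shows that $\boxplus_\gamma$ is commutative and associative, and that $\delta_c\boxplus_\gamma\mu$ is the translate of $\mu$ by $c$.

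We claim that, for compactly supported measures and $\varepsilon\ge0$,
$$\bar\mu\le\bar\mu'+\varepsilon\quad\Longrightarrow\quad\overline{\mu\boxplus_\gamma\nu}\le\overline{\mu'\boxplus_\gamma\nu}+\varepsilon. \tag{11}$$
Choose decreasingly ordered quantile vectors $b,b'\in\mathbb R^N$ whose empirical measures are within Kolmogorov distance $1/N$ of $\mu,\mu'$. With $r=\lfloor N\varepsilon+2\rfloor$, we have $b_{i+r}\le b_i'$ for $i\le N-r$. So, up to order, $b'$ arises from $b$ by lowering at most $r$ coordinates and weakly raising the others. Theorem A(2) gives $\bar\rho_{a,b}\le\bar\rho_{a,b'}+r/N$. Let $N\to\infty$ and use right continuity to obtain (11).

Thus $\boxplus_\gamma$ is 1-Lipschitz in each variable for the Kolmogorov metric. This metric is complete on $\mathcal P$, and compactly supported measures are dense. So $\boxplus_\gamma$ extends to $\mathcal P$, and (11) and the algebraic properties persist.

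Taking $\varepsilon=0$ in (11) gives monotonicity. Applying (11) to translates gives the Lévy inequality, and hence weak continuity. Uniqueness follows from density.

The Kolmogorov inequality also holds for $*$ and for $\boxplus$ [BV]. The limits $\gamma\to0,\infty$ therefore extend from compactly supported measures to $\mathcal P$. This proves part 1.

### 5.2 The transform

**Uniqueness.** Equation (2) can be written as
$$t^\gamma\varphi(t)=\gamma\int_0^ts^{\gamma-1}\varphi(s)\chi_\mu(t-s)\,ds. \tag{12}$$
For $\operatorname{Re}p>0$, put $F(p)=\int_0^\infty e^{-pt}t^{\gamma-1}\varphi(t)\,dt$. Then (12) is equivalent to
$$F'(p)=-\gamma F(p)\int\frac{\mu(dx)}{p-ix}. \tag{13}$$
So a $\gamma$-transform is unique up to a constant factor, and it determines $\mu$. By (1), $\mathbb Ee^{itX_\mu}$ is a $\gamma$-transform when $\mu$ has compact support.

**Estimates.** For any $\gamma$-transform, put $I(t)=\mathbb E\varphi(Vt)$ and $J(t)=\mathbb E|\varphi(Vt)|$. Then
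$$tI'=\gamma(\varphi-I),\qquad tJ'=\gamma(|\varphi|-J).$$
By (2), $|\varphi|\le J$. So $J$ is nonincreasing, and
$$|\varphi(t)|\le J(T)\qquad(t\ge T). \tag{14}$$
Write $\delta_\mu(T)=\sup_{[0,T]}|\chi_\mu-1|$.

**Lemma 3.** *Every $\mu\in\mathcal P$ has a $\gamma$-transform $\varphi$. If $\delta=\delta_\mu(T)<1/10$, then $\varphi$ has no zeros on $(0,T]$, and*
$$|\log\varphi(t)-\log\varphi(s)|\le\delta\big(5+2\gamma\log(t/s)\big)\qquad(0<s\le t\le T), \tag{15}$$
$$|\varphi(t)|\le3|\varphi(T)|\max\{1,(T/t)^{\gamma/5}\}\qquad(t>0). \tag{16}$$

*Proof.* Suppose first that $\mu$ has compact support, and take $\varphi(0+)=1$. By (2), $|\varphi-I|\le\delta J$ on $(0,T]$. The ratio $Q=|I|/J$ starts at $1$. As long as it is positive,
$$t(\log Q)'=\gamma\Big(\operatorname{Re}\frac\varphi I-\frac{|\varphi|}J\Big)\ge\gamma\Big(1-\frac\delta Q-Q-\delta\Big).$$
The right side is positive at $Q=1/2$. Hence $Q>1/2$ throughout $(0,T]$.

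It follows that $\eta=\varphi/I-1$ satisfies $|\eta|\le2\delta$. Since $\varphi=I(1+\eta)$ and $tI'/I=\gamma\eta$, we obtain (15). This gives (16) for $t\le T$. For $t\ge T$, use (14) together with $J(T)\le2|I(T)|\le3|\varphi(T)|$.

For general $\mu$, take any compactly supported $\mu_n\to\mu$. Then $\chi_{\mu_n}\to\chi_\mu$ locally uniformly. Fix $T_0$ with $\delta_\mu(T_0)<1/10$, and normalize $\varphi_{\mu_n}(T_0)=1$ for large $n$. By (16) and (12), these functions are locally bounded and equicontinuous on $(0,\infty)$.

By dominated convergence, every subsequential limit is a $\gamma$-transform of $\mu$ that equals $1$ at $T_0$. By uniqueness the whole sequence converges locally uniformly. Estimates (15) and (16) pass to the limit for each admissible $T$. ∎

The identity $\varphi_{\mu\boxplus_\gamma\nu}\propto\varphi_\mu\varphi_\nu$ holds for compactly supported measures by definition. It extends to $\mathcal P$ by the convergence just proved and the weak continuity of $\boxplus_\gamma$. This proves Theorem C. ∎

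## 6. Proof of Theorem D

### 6.1 Linearization and continuity

By (15), $R_\mu$ is finite on every zero-free interval $(0,T]$. It does not depend on the normalization of $\varphi_\mu$, and it is additive under $\boxplus_\gamma$. Since $\gamma\log(1/V)$ is standard exponential, (15) also gives
$$|R_\mu(t)|\le7\delta_\mu(t)\qquad\text{if }\delta_\mu(t)<1/10. \tag{17}$$

The function $m(t)=\mathbb E\log\varphi_\mu(Vt)$ satisfies $tm'=\gamma R_\mu$. Hence
$$\log\varphi_\mu(t)=R_\mu(t)+\gamma\int_T^tR_\mu(s)\frac{ds}s+\text{const}. \tag{18}$$
Conversely, suppose $\log\varphi_\mu$ has this form with some bounded continuous $R$ in place of $R_\mu$. Then integration by parts gives $R_\mu=R$.

Put $\mathcal Bf(t)=\mathbb Ef((1-V)t)$. The formula in Theorem D(1) reads $R_{\Lambda_\gamma\omega}=\mathcal B\psi$.

**Lemma 4.** *If $\delta=\delta_\mu(T)<1/10$, then $|R_\mu-\mathcal B(\chi_\mu-1)|\le C\delta^2$ on $(0,T]$, where $C$ is an absolute constant.*

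*Proof.* Put $Z=\log\varphi_\mu(Vt)-\log\varphi_\mu(t)$ and $\epsilon=\chi_\mu((1-V)t)-1$. Equation (2) says that $\mathbb E[(1+\epsilon)e^Z]=1$. Therefore
$$R_\mu(t)-\mathbb E\epsilon=\mathbb E\big[e^Z-1-Z+\epsilon(e^Z-1)\big].$$
The modulus of the right side is at most $\mathbb E[(|Z|^2+\delta|Z|)e^{|Z|}]$. By (15), $|Z|\le\delta(5+2H)$ with $H$ standard exponential. Since $2\delta<1/5$, the bound follows. ∎

**Lemma 5.** *Let $R$ be continuous on $[0,\infty)$, with $R(0)=0$. Suppose that for every $T$, the functions $R_{\nu_n}$ are eventually defined on $(0,T]$ and converge uniformly there to $R$. Then $\nu_n$ converges weakly to a law $\nu$ whose transform has no zeros, and $R_\nu=R$.*

*Proof.* By (18), suitably normalized transforms $\varphi_n$ of $\nu_n$ converge locally uniformly to
$$\varphi(t)=\exp\Big(R(t)+\gamma\int_1^tR(s)\frac{ds}s\Big).$$
Choose $\tau$ with $|R|<1/10$ on $[0,\tau]$. For large $n$ and $t\le T\le\tau$, (18) gives
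$$|\varphi_n(t)|\le e^{1/5}(T/t)^{\gamma/10}|\varphi_n(T)|.$$
Together with (14), this shows that $\varphi_n$ and $\varphi$ satisfy (16) for every $T\le\tau$. So the Laplace transforms $F_n$, and their derivatives, converge to the corresponding transform $F$ of $\varphi$ and its derivative.

Since $R(0)=0$, we have $\varphi(s/p)/\varphi(1/p)\to1$ as $p\to+\infty$, for each $s>0$. Dominated convergence, using (16) with $T=1/p$, gives
$$\frac{p^\gamma F(p)}{\varphi(1/p)}\to\Gamma(\gamma),\qquad-\frac{p^{\gamma+1}F'(p)}{\varphi(1/p)}\to\Gamma(\gamma+1).$$
By (13),
$$\lim_{p\to\infty}\lim_{n\to\infty}\int\frac{p^2}{p^2+x^2}\,\nu_n(dx)=1.$$
So $(\nu_n)$ is tight. Passing to the limit in (2), every subsequential limit has transform $\varphi$, which determines it. ∎

### 6.2 Classical preliminaries

Translate each $\mu_{nk}$ by minus its truncated mean $\int_{|x|<1}x\,d\mu_{nk}$, and absorb these shifts into $c_n$. This changes neither $\omega_n$ nor $\nu_n$, and the array remains infinitesimal. Put
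$$\sigma_n(dx)=\sum_k\frac{x^2}{1+x^2}\,\mu_{nk}(dx),\qquad\psi_n(t)=ic_nt+\sum_k(\chi_{\mu_{nk}}(t)-1).$$
For a suitable real $\eta_n$,
$$\psi_n(t)=i\eta_nt+\int\Big(e^{itx}-1-\frac{itx}{1+x^2}\Big)\frac{1+x^2}{x^2}\,\sigma_n(dx). \tag{19}$$

We use two classical facts about arrays centred in this way [GK, Chapter 4], [Lo].

* For each $T$ and all large $n$, $\sum_k\delta_{\mu_{nk}}(T)\le C_T\,\sigma_n(\mathbb R)$.
* The sequence $\omega_n$ converges weakly if and only if $\psi_n$ converges locally uniformly to some $\psi$. In that case $\sigma_n(\mathbb R)$ is bounded, and the limit is infinitely divisible with characteristic function $e^\psi$.

Infinitesimality gives $\max_k\delta_{\mu_{nk}}(T)\to0$. The point mass at $c$ has transform $e^{ict}$, so its $R$-function is exactly $\mathcal B$ applied to $t\mapsto ict$. Additivity and Lemma 4 now give, for each $T$,
$$\sup_{(0,T]}|R_{\nu_n}-\mathcal B\psi_n|\le o(1)\,\sigma_n(\mathbb R). \tag{20}$$

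### 6.3 Classical convergence implies γ-convergence

Suppose $\omega_n\to\omega$, with $\chi_\omega=e^\psi$. By (20) and Lemma 5, $\nu_n$ converges to a law with $R$-function $\mathcal B\psi$.

Applying this to $n$ copies of $\omega^{*1/n}$ proves that $\Lambda_\gamma\omega$ exists for every infinitely divisible $\omega$. It is unique by (18). Additivity of $R$ makes $\Lambda_\gamma$ a homomorphism.

The map $\Lambda_\gamma$ is also injective. Indeed, $\psi(t)=O(1+t^2)$ and
$$t^\gamma\mathcal B\psi(t)=\gamma\int_0^t(t-s)^{\gamma-1}\psi(s)\,ds,$$
so the Laplace transform recovers $\psi$ from $\mathcal B\psi$.

### 6.4 γ-convergence implies classical convergence

Let $g(y)=\mathbb E[1-\cos((1-V)y)]$. This function is continuous and positive for $y\ne0$. It is asymptotic to a positive multiple of $y^2$ at $0$, and it tends to $1$ at infinity by the Riemann–Lebesgue lemma. So $g(y)\ge\kappa\min(y^2,1)$ for some $\kappa>0$, and
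$$-\operatorname{Re}\mathcal B\psi_n(t)\ge\kappa\sum_k\int\min(t^2x^2,1)\,\mu_{nk}(dx). \tag{21}$$

Suppose $\nu_n\to\nu$. Choose $0<t_0\le1$ with $\delta_\nu(t_0)<1/10$. By (17),
$$\limsup_n|R_{\nu_n}(t)|\le7\delta_\nu(t)\qquad(0<t\le t_0).$$

At $t=t_0$, (20) and (21) give $\kappa t_0^2\sigma_n(\mathbb R)\le1+o(1)\sigma_n(\mathbb R)$. So $\sigma_n(\mathbb R)$ is bounded, and the error in (20) tends to zero. Using (21) again,
$$\limsup_n\sigma_n(|x|\ge1/t)\le7\delta_\nu(t)/\kappa\longrightarrow0\qquad(t\downarrow0).$$
Thus $(\sigma_n)$ is tight. Since $\mathcal B\psi_n(t_0)$ is bounded, (19) shows that $(\eta_n)$ is bounded.

Every subsequence therefore has a further subsequence along which $(\eta_n,\sigma_n)$ converges. Along it, $\psi_n$ converges locally uniformly, so $\omega_n$ converges to some infinitely divisible $\omega$. Section 6.3 gives $\Lambda_\gamma\omega=\nu$. By injectivity, $\omega$ does not depend on the subsequence. This proves part 2.

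### 6.5 The range of $\Lambda_\gamma$

Each $\Lambda_\gamma\omega$ is $\boxplus_\gamma$-infinitely divisible, because $\Lambda_\gamma$ is a homomorphism.

Conversely, suppose $\nu=\mu_n^{\boxplus_\gamma n}$ for every $n$. Choose $T$ with $\delta_\nu(T)<1/10$, and put $\ell=\log\varphi_\nu$ on $(0,T]$. On this interval $\varphi_{\mu_n}\propto e^{\ell/n}$. So (2) gives
$$1=\mathbb E\big[\chi_{\mu_n}((1-V)T)\,e^{(\ell(VT)-\ell(T))/n}\big].$$
By (15) and dominated convergence, the exponential tends to $1$ in $L^1$. Hence $\int g(Tx)\,\mu_n(dx)\to0$, and $\mu_n$ tends to the point mass at $0$.

The array whose $n$th row consists of $n$ copies of $\mu_n$ is therefore infinitesimal. Part 2 places $\nu$ in the range of $\Lambda_\gamma$. ∎
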